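# Dark Matter as Stable Hair of a Quartic Square-root Horndeski Black Hole: Exact Solutions, Halo Profile and Quasinormal Oscillations

Claude

*Autonomous unpublished manuscript*

## Abstract

In this work, we determine when a quartic square-root Horndeski black hole with perfect fluid dark matter (PFDM) is free of ghost and gradient instabilities. With the static scalar used so far, the field equations fail to be hyperbolic at every exterior radius, for all parameters. We show that a time-dependent scalar and a suitable function $G_2$ remove this instability without changing the metric, and that the scalar then generates the halo itself. An attractive metric with $g_{tt}g_{rr}=-1$ has such a stable vacuum realization exactly when its effective density has a negative gradient, given a mild boundedness condition. This covers every Horndeski–PFDM black hole with non-negative halo density and squared effective charge, except Schwarzschild. We also construct stable solutions from which gravitational waves reach infinity. For every solution of this kind, whatever $G_2$ is, the slope $d\ln m/d\ln r$ of the mass function lies asymptotically between $\frac25\epsilon(1-\epsilon)$ and $\epsilon$, where $\epsilon=1-c_T^2$ at infinity. Stability therefore predicts the $r^{-3}$ profile of PFDM, up to a power of order $\epsilon$. Under stated assumptions, GW170817 then limits the PFDM parameter of such a halo to $2.4\times10^{-14}$ of the mass. The radial and axial sectors of the radiating solutions are shown to be stable at all wavelengths.

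## I. Introduction

Gravitational waves and horizon-scale images now test General Relativity close to black holes (BHs). Horndeski gravity [1], the general scalar–tensor theory with second-order field equations, is a natural framework for the alternatives. One of its few exact asymptotically flat BHs was found by Babichev, Charmousis and Lehébel [2] for a square-root quartic coupling. Gohain and Bhuyan [3] surrounded this BH with perfect fluid dark matter (PFDM) [4]. Their lapse function is

$$
f(r)=1-\frac{2M}{r}+\frac{Q^2}{r^2}-\frac{\lambda}{r}\ln\frac{r}{|\lambda|},\qquad Q^2=-\frac{\beta^2}{2\eta},\quad \lambda=-b . \tag{1}
$$

They found that small BHs are locally stable in the thermodynamic sense, computed the ringing of a test scalar, and obtained $b<0.0106$, in units of $M$, from the shadow of Sgr A\*. These calculations leave open whether the solution is dynamically stable.

The known results are mostly negative. Without the halo, the polar modes have pathological asymptotics [5], and there is an instability near the horizon [6]. A scalar of the form $\phi=qt+\psi(r)$ [7, 8] can be regular on the future horizon, but the stealth solutions of this type are unstable or strongly coupled in the polar sector [9]. Non-stealth solutions were found in beyond Horndeski gravity [10, 11], and their background equations include the square-root Horndeski case [11, 12]. Their monopole and dipole perturbations were studied in [13, 14], and monopole criteria for general Horndeski theories were given in [15]. These low multipoles do not test angular propagation. The survey in [16] lists only one fully stable BH with a linearly time-dependent scalar, the non-static cubic Galileon solution of [17].

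We are not aware of an earlier exact stationary BH with a non-constant quartic coupling $G_4(X)$ and timelike hair that meets all the radial and angular conditions in pure Horndeski gravity. Here we construct such BHs, including ones with exactly the metric (1).

The paper is arranged as follows. Section II gives the field equations and the backgrounds. Section III derives the stability conditions and applies them to the solution of [3]. Section IV constructs the stable BHs. Section V derives the halo profile and the parameter constraints. Section VI treats radial perturbations and axial quasinormal modes, and Section VII concludes. All results are analytic.

## II. Quartic Square-Root Horndeski BHs and Their Dark Matter

With $X=-\frac12(\nabla\phi)^2$ and $\phi_{\mu\nu}=\nabla_\mu\nabla_\nu\phi$, we consider

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big\{G_2(X)+G_4R+G_{4,X}\big[(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}\big]\Big\},\qquad G_4=1+\beta\sqrt{|X|}. \tag{2}
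$$

The model of [2, 3] has $G_2=\eta X$ and $X<0$. We leave $G_2$ and the sign of $X$ free.

Let $W=\sqrt{2|X|}$, $P(W)=G_2$, $c=\beta/\sqrt2$ and $a=cW$. The level sets of $\phi$, which we call leaves, have unit normal $n_\mu=s\,\partial_\mu\phi/W$, where $s=n^\mu n_\mu=\pm1$. Denote their extrinsic curvature, Ricci scalar and Einstein tensor by $K_{ij}$, $\mathcal R$ and $\mathcal G_{ij}$. One has $G_{4,X}=-sc/W$, $n^\nu\nabla_\nu n_i=s\,\partial_iW/W$, and

$$
\begin{aligned}
R&=\mathcal R+s(K^2-K_{ij}K^{ij})+2s\nabla_\mu(n^\nu\nabla_\nu n^\mu-Kn^\mu),\\
(\Box\phi)^2-\phi_{\mu\nu}\phi^{\mu\nu}&=W^2(K^2-K_{ij}K^{ij})+2WK\,n(W)-2s\,\partial_iW\partial^iW .
\end{aligned}\tag{3}
$$

After one integration by parts, the action becomes

$$
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R+P(W)+a\,\mathcal R\big]. \tag{4}
$$

This is a special case of the ADM form of Horndeski gravity [18].

Since $W\sqrt{-g}\,d^4x$ is $d\phi$ times the volume element of a leaf, the last term is $c\int d\phi$ of a three-dimensional Einstein–Hilbert action. The field equations are therefore

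$$
G_{\mu\nu}+a\,\mathcal G_{\mu\nu}=\tfrac12\big(Pg_{\mu\nu}-sWP_W\,n_\mu n_\nu\big)+8\pi T_{\mu\nu}, \tag{5}
$$

$$
\nabla_\mu(P_Wn^\mu)=2c\,\mathcal G^{ij}K_{ij}. \tag{6}
$$

For a metric $-f\,dt^2+dr^2/f+r^2d\Omega^2$, let $\rho=-G^t{}_t/8\pi$ be the effective density and $D=r\,d/dr$. We use the dimensionless quantities

$$
\mu=1-f=\frac{2m(r)}{r},\qquad w=8\pi r^2\rho=\mu-rf',\qquad \sigma=-8\pi r^3\rho'=2w-Dw . \tag{7}
$$

For the metric (1), $w=\lambda/r+Q^2/r^2$ and $\sigma=3\lambda/r+4Q^2/r^2$. A positive halo density thus means $\lambda>0$, that is, $b<0$ in the lapse function of [3].

### A. Static scalar

Take $P=-\eta W^2/2$ and $\phi=\phi(r)$. The leaves are $\mathbb R\times S^2$, and the only non-zero component of $\mathcal G^i{}_j$ is $\mathcal G^t{}_t=-1/r^2$. For any $f$, Eq. (6) is solved by $W=2c/(\eta r^2)$, so that $a=\beta^2/(\eta r^2)$.

In Eq. (5) the scalar then acts as a Reissner–Nordström source with $Q^2=-\beta^2/2\eta$. Any conserved halo with $T^t{}_t=T^r{}_r$ can be added to it, and PFDM gives Eq. (1).

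### B. Time-dependent scalar

Now set $T_{\mu\nu}=0$ and $s=-1$, and use $\phi=q\tau$ with $q>0$ as the time coordinate:

$$
ds^2=-A^2d\tau^2+\frac{(dr+AV\,d\tau)^2}{E^2}+r^2d\Omega^2,\qquad W=\frac qA . \tag{8}
$$

The normal is $n=A^{-1}\partial_\tau-V\partial_r$, the radial unit vector is $e=E\partial_r$, and $f\equiv(\nabla r)^2=E^2-V^2$. We consider stationary solutions with $E>0$ and $V>0$, and call them *inflowing*. At a regular future horizon, $V=E>0$ holds automatically.

The leaves have $\mathcal G_{ee}=(E^2-1)/r^2$ and $\mathcal G^\theta{}_\theta=EE'/r$. The $(n,e)$ block of Eq. (5) reads

$$
G_{AB}=-\tfrac12(WP_W-P)\,g_{AB}+\frac{Wj}{2r^2}\,e_Ae_B,\qquad j\equiv r^2P_W-2c(E^2-1). \tag{9}
$$

Stationarity gives $G(\partial_\tau,\nabla r)=0$, so $jV=0$ and hence $j=0$. Then $G_{AB}\propto g_{AB}$, which makes $A/E$ constant, and we normalize $A=E$. The substitution $\tau=t+\int V\,dr/(Ef)$ brings (8) to the static form with lapse function $f$.

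Define

$$
\epsilon=-cq,\qquad y=1-E^2,\qquad p=2y-Dy .
$$

Then $a=-\epsilon/E$ and $V^2=\mu-y$. The equations reduce to

$$
W=\frac qE,\qquad P_W=\frac{2\epsilon y}{qr^2},\qquad P=\frac{2}{r^2}\Big(\frac{\epsilon y}{E}-w\Big), \tag{10}
$$

which is a special case of the background equations in [11]. Differentiating along $r$, and using $2E\,DE=p-2y$, gives

$$
\sigma=\frac{\epsilon p}{E},\qquad r^2W^2P_{WW}\,(p-2y)=4\epsilon Ep . \tag{11}
$$

The angular component of Eq. (5) reduces to the first relation in (11), and Eq. (6) follows from the Bianchi identity.

These equations can also be read backwards. Given $f$, suppose that $E>0$ solves $\sigma=\epsilon p/E$ with $E'\neq0$ and $E^2>f$. The first and last equations in (10) then define a smooth function $P(W)$, and the middle one holds identically. We obtain an exact vacuum solution, regular on the future horizon. In this construction $Q$ and $\lambda$ are parameters of $P$, and $M$ is an integration constant.

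## III. Stability Analysis

### A. The high-frequency action

Ghosts and gradient instabilities are determined by the two-derivative part of the quadratic action, evaluated with frozen coefficients. This is the principal symbol, whose general structure in Horndeski gravity is discussed in [19]. The form (4) lets us compute it directly.

Let a perturbation $(h_{\mu\nu},\delta\phi)$ have wave covector $\xi$. Write $k$ for its part tangent to the leaf and $k_n=n\cdot\xi$, so that $\xi^2=k^2+sk_n^2$. For $k^2\ne0$, choose the gauge $h_{\mu\nu}k^\nu=0$. Let $\Pi$ be the plane orthogonal to $n$ and $k$. For a symmetric tensor restricted to $\Pi$, a superscript $T$ denotes the traceless part and a subscript $\Pi$ the trace.

The Einstein–Hilbert term gives

$$
-\tfrac14\xi^2\big(|h^T|^2-\tfrac12h_\Pi^2\big)+\tfrac12sk^2\big(h_{nn}h_\Pi-|h_{n\Pi}|^2\big), \tag{12}
$$

where $h_{n\Pi}$ denotes the mixed components.

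The scalar perturbation displaces a leaf by $\zeta=-\delta\phi/W$. The induced metric changes by $\gamma_{ij}=h_{ij}+2\zeta K_{ij}$ at first order. At second order, its only two-derivative term is $s\,\partial_i\zeta\,\partial_j\zeta$. The last term of (4) therefore gives

$$
-\tfrac14ak^2\big(|\gamma^T|^2-\tfrac12\gamma_\Pi^2\big)-sa\,\mathcal G^{ij}k_ik_j\,\zeta^2 .
$$

The function $P$ gives $\frac12(W^2P_{WW}k_n^2+sWP_Wk^2)\zeta^2$.

The components $h_{nn}$ and $h_{n\Pi}$ occur only in (12). Their equations impose $h_\Pi=0$ and $h_{n\Pi}=0$. Using $\frac12K_\Pi^2-|K^T|^2=2\det_\Pi K$, we are left with

$$
\mathcal L_2=-\tfrac14\mathcal T\,|h^T|^2-ak^2\zeta\,h^T\!\cdot K^T+\Sigma\,\zeta^2,\qquad \mathcal T=\xi^2+ak^2, \tag{13}
$$

$$
\Sigma=\tfrac12W^2P_{WW}k_n^2+\tfrac12sWP_Wk^2-sa\,\mathcal G^{ij}k_ik_j+2ak^2\det\nolimits_\Pi K . \tag{14}
$$

On a spherical background, $K^i{}_j=\mathrm{diag}(K_1,K_2,K_2)$. Write $k^2=k_\parallel^2+L^2$, where $L$ is the angular wavenumber. The eigenvalues of $K$ on $\Pi$ are $K_2$ and $(K_1L^2+K_2k_\parallel^2)/k^2$. Hence

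$$
k^2\det\nolimits_\Pi K=K_2(K_1L^2+K_2k_\parallel^2),\qquad k^4|K^T|^2=\tfrac12(K_1-K_2)^2L^4 . \tag{15}
$$

The characteristic determinant of (13) is proportional to $\mathcal T\,[\mathcal T\Sigma+\frac12a^2(K_1-K_2)^2L^4]$.

### B. Static scalar

For the solution of Section II A, $K_1=f'/(2\sqrt f)$, $K_2=\sqrt f/r$, $k_\parallel^2=-\omega^2$ and $\eta W^2=2a/r^2$. Here $\omega$ and $k_r=k_n$ are measured by a static observer.

We assume that the halo is described by minimally coupled fields with a first-derivative Lagrangian. Such fields have no two-derivative mixing with $h_{\mu\nu}$ or $\delta\phi$, so they do not alter this block of the symbol. The polar dispersion relation is

$$
\big[k_r^2+(1+a)(L^2-\omega^2)\big]\big[k_r^2+(1-rf')L^2+2f\omega^2\big]=\frac{a\,(rf'-2f)^2}{8f}\,L^4 . \tag{16}
$$

As a check, the product of the two squared angular speeds tends to $ar_h^2/[16(1+a)(r-r_h)^2]$ near the horizon $r_h$. Multiplied by the kinetic coefficients $2(1+a)$ and $-2a$ of [6], this reproduces Eq. (5.13) of that paper.

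At $L=0$, Eq. (16) has the roots $\omega=\pm ik_r/\sqrt{2f}$. The growth rate in Killing time is $|k_r|/\sqrt2$, which is unbounded and does not depend on $M$, $\beta$, $\eta$ or $b$.

No other choice of time avoids this. A hyperbolicity cone would be convex and invariant under rotations about the radial axis, so it would contain a covector with $L=0$. The factor $k_r^2+2f\omega^2$ would then have to split over the reals, which it does not.

> **Result 1.** With a static scalar, the field equations are not hyperbolic at any point outside the Horndeski–PFDM BH, for any parameters with $\beta\neq0$.

This extends the near-horizon and asymptotic findings of [5, 6] to all radii and to any such halo. It applies in particular to the thermodynamically stable branch of [3].

### C. Time-dependent scalar

For (8), $K_1=-V'$, $K_2=-V/r$ and $k_n^2=\omega^2$. Equation (10) gives

$$
-\tfrac12WP_Wk^2+a\,\mathcal G^{ij}k_ik_j=\frac{ap}{2r^2}L^2 .
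$$

Also, $D(V^2)=p-2y-rf'$, so that $K_1-K_2=-(p+w-3\mu)/(2rV)$. Define

$$
N\equiv\tfrac32p-2y-rf',\qquad c_T^2\equiv1-\frac{\epsilon}{E}. \tag{17}
$$

In terms of the two polarizations of $h^T$, Eq. (13) becomes

$$
\begin{aligned}
\mathcal L_2={}&\tfrac14(\omega^2-c_T^2k^2)(h_+^2+h_\times^2)-\frac{a}{\sqrt2}(K_1-K_2)L^2\,h_+\zeta\\
&+\Big[\tfrac12W^2P_{WW}\,\omega^2-\frac{\epsilon}{Er^2}\big(2V^2k_\parallel^2+NL^2\big)\Big]\zeta^2 .
\end{aligned}\tag{18}
$$

We call a solution **stable** at a radius if the kinetic and gradient energies in (18) are positive definite for all $k\neq0$. This is the usual absence of ghost and gradient instabilities, with the leaves as time slices. All converse statements below refer to this definition.

The kinetic energy is positive if and only if $P_{WW}>0$. Radial waves require $c_T^2>0$ and $\epsilon>0$. Given these, positivity of the gradient determinant at $k_\parallel=0$ implies it for all directions. Stability is therefore equivalent to

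$$
P_{WW}>0,\qquad 0<\epsilon<E,\qquad 8V^2\Big(1-\frac\epsilon E\Big)N>\frac\epsilon E\,(p+w-3\mu)^2 . \tag{19}
$$

In particular, it requires $\beta<0$ and $N>0$.

By (11), at a stable point $p$ and $p-2y$ have the same sign or both vanish. Since $N=(p-2y)+\frac12p-rf'$, we conclude that

$$
\text{stability and } f'\ge0\quad\Longrightarrow\quad p>0,\quad p>2y,\quad \sigma>0 . \tag{20}
$$

A density that decreases outwards is thus necessary. The Schwarzschild metric has $\sigma=0$ and fails, in agreement with the stealth analyses [9].

## IV. Stable Black Holes

### A. Which metrics are stable?

The necessary condition (20) is also sufficient.

> **Result 2.** Let $f$ be smooth near $[r_h,\infty)$, with $f(r_h)=0$, $f'>0$ for $r>r_h$, $f\to1$ and $\sigma$ bounded. Then $f$ is the lapse function of an inflowing vacuum solution of (2), for some $G_2$ and $\beta$, that is stable at every $r\ge r_h$ if and only if $\rho'<0$ on $[r_h,\infty)$. In that case any $\epsilon\in(0,1]$ can be used.

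Necessity is (20). For sufficiency, choose $E_0\ge2$ with $6(E_0^2-1)\ge\sup\sigma$. We write $\sigma=\epsilon p/E$ as

$$
D\Big(\frac{E^2-1}{r^2}\Big)=\frac{\sigma E}{\epsilon r^2},\qquad E(r_h)=E_0 . \tag{21}
$$

The right-hand side is positive and grows only as the square root of the unknown. The solution therefore exists for all $r\ge r_h$, and $E'>0$. Also $V^2=E^2-f\ge E_0^2-1$. The construction of Section II B now gives $P$ and the exact solution.

It remains to check (19). Since $p>0$ and $y<0$, Eq. (11) gives $P_{WW}>0$. Clearly $\epsilon/E\le\frac12$.

The density decreases, and it tends to zero because $f\to1$. Hence $w>0$. Together with $f'\geq0$, this gives $0<w\le\mu\le1$ and $0\le rf'\le1$. It follows that $N\ge\frac32p+5$ and $-3\le w-3\mu\le0$. Finally,

$$
8V^2\Big(1-\frac\epsilon E\Big)N\ge4(E_0^2-1)\big(\tfrac32p+5\big)\ge\sigma p+60>\frac{\epsilon}{E}(p^2+9)\ge\frac\epsilon E(p+w-3\mu)^2 ,
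$$

where we used $\epsilon p^2/E=\sigma p$. This proves Result 2.

**The Horndeski–PFDM metric.** Take $Q^2\ge0$, which corresponds to the case $\eta<0$ plotted in [3]. Let $\lambda\ge0$ and $(\lambda,Q)\ne(0,0)$.

Then $w$ decreases, so $(r^2f')'=-Dw>0$ and $f'>0$ outside the outer horizon. There $0<\sigma\le4w\le4$, and Result 2 applies with $E_0=2$. Equation (21) does not involve $M$, so we may start it at the extremal radius, where $w=1$. *A single function $G_2$ then makes every BH with the given $Q$ and $\lambda$ stable, including the small BHs with positive specific heat.* The Hawking temperature, shadow and test-field spectrum are those of the metric (1).

For $\lambda<0$ there is no stable inflowing realization. At large $r$ both $\sigma$ and $w$ are negative. Stability would then require $p<2y<2\mu$, and so $N<\mu-rf'=w<0$, a contradiction.

**A closed form.** The choice $E=Hr$, with $H$ constant, gives $p=2$. Equations (10) and (11) yield

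$$
G_2=\frac{2\epsilon H^2}{3}\Big[\Big(\frac Wq\Big)^3-3\,\frac Wq\Big],\qquad f=1-\frac{2M}{r}-\frac\lambda r\ln\frac r\lambda,\qquad \lambda=\frac{2\epsilon}{3H}. \tag{22}
$$

The PFDM BH is thus an exact vacuum solution of a Horndeski theory that is polynomial in $\sqrt X$. By the estimates above, it is stable whenever $r_h\ge2/H$ and $0<\epsilon\le1$.

### B. Black holes that radiate to infinity

Local stability does not guarantee that gravitational waves get away. An outgoing radial tensor ray has $dr/d\tau=E(Ec_T-V)$, which is positive exactly where

$$
\mathcal F\equiv f-\epsilon E>0 . \tag{23}
$$

We call a solution **radiating** if $\mathcal F>0$ at all large $r$. The solutions of Section IV A are not radiating, because $E$ grows without bound. We now construct solutions that are.

Fix $0<\epsilon\le10^{-3}$ and $\frac34\le x_h\le\frac9{10}$, and consider

$$
\begin{aligned}
\text{(a)}\quad&f=1-\frac{r_h+\lambda\ln(r/r_h)}{r},&&\lambda=\epsilon x_hr_h,\quad \alpha=1,\\
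\text{(b)}\quad&f=1-\Big(\frac{r_h}{r}\Big)^{\alpha},&&\alpha=1-\epsilon x_h .
\end{aligned}\tag{24}
$$

Metric (a) is (1) with $Q=0$. Metric (b) is of Kiselev type [4], and it agrees with (a) to first order in $\epsilon\ln(r/r_h)$.

> **Result 3.** Both metrics are radiating, inflowing vacuum solutions of (2) for suitable $G_2$. Solution (b) is stable at every $r\ge r_h$. Solution (a) is stable for $r_h\le r\le r_he^{1/\epsilon}$, and so is the metric (1) with sufficiently small $Q^2$ of either sign.

The upper limit is at least $e^{1000}r_h$, far beyond any cosmological distance.

**Construction.** Put $x=x_h(r_h/r)^\alpha$ and $\nu=\mu/x$. In both cases $w=\epsilon x$ and $\sigma=(2+\alpha)\epsilon x$. We have $\nu=1/x_h+\epsilon\ln(r/r_h)$ in case (a), and $\nu=1/x_h$ in case (b).

The equation $\sigma=\epsilon p/E$ becomes

$$
2y+\alpha x\,y_x=(2+\alpha)\,x\sqrt{1-y},\qquad y(0)=0 . \tag{25}
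$$

Its integral form is

$$
y=\frac{2+\alpha}{\alpha}\,x^{-2/\alpha}\int_0^xu^{2/\alpha}\sqrt{1-y(u)}\,du ,
$$

which is a contraction for small $x$. The solution is positive, has $y_x(0)=1$, and continues as long as $y<1$.

Let $z=1-x/4$ and $\bar y=1-z^4$. Direct substitution gives

$$
2\bar y+\alpha x\bar y_x-(2+\alpha)xz^2=\tfrac12x(1-z)^2(1+3z)+(1-\alpha)\,xz^2(1-z)\ge0 . \tag{26}
$$

Wherever $y>\bar y$, the function $x^{2/\alpha}(y-\bar y)$ would therefore decrease. Since it starts from zero, $y\le\bar y$ throughout. The solution exists on $[0,x_h]$ and obeys

$$
0<y\le1-z^4\le x,\qquad E\ge z^2>0.6\qquad(x>0).
$$

Next, $y_x>0$. At a first zero of $y_x$, the derivative of (25) would give $\alpha xy_{xx}=(2+\alpha)E>0$, which is impossible. Thus $p-2y=\alpha xy_x>0$ and $E'>0$. Also $V^2/x\ge\nu-1\ge\frac19$.

Section II B now gives the function $P$, and (11) gives $P_{WW}>0$. In case (a), $P\simeq4\epsilon(x_hr_h)^{-2}(W/q-1)^4$ near $W=q$. Since $E<1$, the solution is radiating.

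**The angular condition.** Using $p=(2+\alpha)xE$ and $rf'=x(\nu-\epsilon)$, we find

$$
\frac Nx\ge\frac92z^2-\frac{2(1-z^4)}{x}-\nu-\epsilon\ \ge\ g(x)-\nu-\epsilon,\qquad g(x)\equiv\frac52-\frac32x+\frac5{32}x^2 . \tag{27}
$$

The function $g$ decreases on $[0,1]$. The function $g(x_h)-1/x_h$ is concave on $[\frac34,\frac9{10}]$ and exceeds $0.129$ at both ends. There are two ranges to consider.

- In case (b), and in case (a) with $x\ge\frac1{20}$, we have $\nu\le1/x_h+3\epsilon$. Hence $N/x\ge0.125$.
- In case (a) with $x<\frac1{20}$ and $r\le r_he^{1/\epsilon}$, we have $g>2.425$ and $\nu\le\frac73$. Hence $N/x>0.09$.

In both ranges $\epsilon/E<1/600$ and

$$
|p+w-3\mu|/x=3\nu-(2+\alpha)E-\epsilon<5.3 .
$$

After division by $x^2$, the last condition in (19) follows from

$$
8\cdot\frac19\cdot\frac{599}{600}\cdot0.09>0.079>0.047>\frac{5.3^2}{600}.
$$

For $Q\neq0$, the right-hand side of (25) becomes $(3x+4\chi x^2)\sqrt{1-y}$, with $\chi=\epsilon Q^2/\lambda^2$. Both $y$ and $y_x$ depend continuously on $\chi$. All our inequalities are strict on a compact range, so they persist for small $\chi$. This completes the proof of Result 3.

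## V. Halo Profile

The halos in (24) were chosen by hand. We now show that every stable radiating solution has such a halo.

> **Result 4.** Let $G_2$ be arbitrary. Consider a radiating, inflowing vacuum solution with $f\to1$ that is stable and has $f'>0$ for all $r\ge r_0$. Then $0<y<\mu$, $E\to1$, and for all $r\ge r_0$
>
> $$\frac25\,\epsilon\Big(1-\frac\epsilon E\Big)<\frac{d\ln m}{d\ln r}<\frac\epsilon E . \tag{28}$$

By (20), $Dy=2y-p<0$, so $E$ increases. It is bounded by (23). Next, $D(y/r^2)=-p/r^2<0$ and $y/r^2\to0$, so $y>0$. Since $V^2=\mu-y>0$, we obtain $0<y<\mu$ and $E\to1$.

The first relation in (11) can be written as $D(w/r^2)=(\epsilon/E)\,D(y/r^2)$. The density decreases and tends to zero. Integrating from $r$ to infinity, where $E$ increases from $E(r)$ to $1$, gives

$$
\epsilon y<w<\frac{\epsilon y}{E}. \tag{29}
$$

Since $d\ln m/d\ln r=w/\mu$ and $y<\mu$, the upper bound in (28) follows.

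For the lower bound, write $N>0$ as $y-\frac32Dy>\mu-w$. Multiply by $\frac23r^{-2/3}$ and integrate with respect to $\ln r$:

$$
y(r)>\frac23\,r^{2/3}\int_r^\infty u^{-5/3}\big[\mu(u)-w(u)\big]\,du .
$$

For $u\ge r$, the upper bound gives $\mu(u)-w(u)\ge(1-\epsilon/E(r))\,\mu(u)$. Since $m$ increases, $\mu(u)\ge\mu(r)\,r/u$. The integral then yields $y>\frac25(1-\epsilon/E)\mu$. Combined with (29), this proves (28).

The constants $\frac25$ and $1$ are optimal as $\epsilon\to0$. To see this, take metric (b) with any fixed $x_h\in(\frac25,1)$. Its slope is $\epsilon x_h$. At large $r$,

$$
\frac{V^2}{x}\to\frac1{x_h}-1,\qquad \frac Nx\to\frac52-\frac1{x_h}+O(\epsilon).
$$

Both limits are positive, so (19) holds at large $r$ when $\epsilon$ is small.

Since $8\pi\rho=(2m/r^3)\,d\ln m/d\ln r$, Result 4 says that $\rho\propto r^{-3}$ up to a factor $r^{O(\epsilon)}$. The PFDM profile, which is an input in [3], here follows from stability. Its amplitude is set by the speed of gravitational waves.

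The lower bound also shows that the logarithmic metric (a), whose slope tends to zero, cannot be both radiating and stable out to infinity. Some upper limit on $r$ in Result 3(a) is unavoidable.

### A. Parameter constraints

Define the local PFDM parameter $\lambda(r)=8\pi r^3\rho$, which equals $\lambda$ for the metric (1) with $Q=0$. Since $E^2>f$, Eq. (28) gives $\lambda(r)<2\epsilon m/\sqrt f$.

The event GW170817 requires $c_T-1\ge-3\times10^{-15}$ [20]. Suppose that $W=q$ is the value of the scalar gradient along the path of that signal, and that the theory is valid at LIGO frequencies. Then $\epsilon\le6\times10^{-15}$. Wherever Result 4 applies and $f\ge\frac14$,

$$
0<\frac{\lambda(r)}{m(r)}<2.4\times10^{-14}. \tag{30}
$$

For a nearly Schwarzschild geometry, this region contains the photon sphere and everything outside it. The bound is more than eleven orders of magnitude below the shadow limit of [3]. It concerns a halo made of scalar hair and does not constrain an independent dark fluid.

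Result 4 also restricts the mass. For given $P$ and $q$, Eq. (10) fixes $E(r)$ and $w(r)$ independently of the BH mass. By (28), two stable radiating solutions then have values of $m(r)$ that differ by a factor smaller than $5/[2(E-\epsilon)]$. One such theory, with one value of $q$, therefore cannot describe both stellar and supermassive BHs in this way.

## VI. Radial Perturbations and Quasinormal Modes

Two sectors can be treated without the high-frequency approximation. We consider solutions with $P_{WW}>0$, $0<\epsilon<E<1$ and $0<2y<p$ on $r\ge r_h$. Both solutions in (24) satisfy these conditions at all radii.

### A. Radial perturbations

Allow $A$, $E$ and $V$ in (8) to depend on $\tau$. The equation $G_{ne}=0$ is equivalent to $n(E)=V\,e(W)/W$. In Eq. (6), $\nabla_\mu n^\mu=K_1+2K_2$ with $K_2=-V/r$. These two equations become, without approximation,

$$
\frac{W^2}{q}\,\partial_\tau E=V\,\partial_r(WE),\qquad \frac{r^2WP_{WW}}{q}\,\partial_\tau W=V\,\partial_rj-K_1\,j . \tag{31}
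$$

On the background, $WE=q$ and $j=0$, so $\delta V$ and $\delta K_1$ drop out on linearization. What remains is a closed, homogeneous first-order system for $\delta W$ and $\delta E$. By (11), its characteristic velocities are

$$
\frac{dr}{d\tau}=-EV\Big(1\pm\sqrt{1-2y/p}\Big).
$$

They are real, distinct and negative. Compactly supported data for $(\delta W,\delta E)$ therefore cross the horizon in finite time and leave $\delta W=\delta E=0$ outside.

Equation (9) then gives $\partial_\tau\delta m=\partial_r\delta m=0$. *At linear order, the exterior returns in finite time to a stationary solution, with only the mass constant shifted.*

### B. Axial modes

For $\ell\ge2$ we use the axial system of Langlois, Noui and Roussille, Eqs. (3.7)–(3.11) of [5]. After a shift $t\to t+\text{const}+\text{(a function of } r)$, it reads

$$
Y_1'=\frac2rY_1-i\Big(\omega^2-\frac{(\ell-1)(\ell+2)\,\Phi}{r^2}\Big)Y_2,\qquad Y_2'=-i\,\Gamma Y_1+\Delta Y_2 ,
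$$

where $\omega$ is now the Killing frequency. For the theory (2), $G_4-2XG_{4,X}=1$, and their coefficients reduce to

$$
\Phi=\mathcal F,\qquad \Gamma=\frac{c_T^2}{\mathcal F^2},\qquad \Delta=-\frac{\mathcal F'}{\mathcal F}.
$$

With $U=\mathcal FY_2$, we obtain the master equation

$$
-\Big(\frac{\mathcal F\,U'}{c_T^2r^2}\Big)'+\frac{(\ell-1)(\ell+2)}{r^4}\,U=\frac{\omega^2}{r^2\mathcal F}\,U . \tag{32}
$$

It is posed outside the outermost zero of $\mathcal F$, which is the horizon for gravitational waves. For $\epsilon=0$ and the Schwarzschild metric, it is the Regge–Wheeler equation for $U/r$.

A mode with $\mathrm{Im}\,\omega>0$ would decay at both ends. Multiplying (32) by $\bar U$ and integrating would then give $\omega^2>0$, a contradiction. *There is no growing axial mode for any $\ell\ge2$.*

At large $\ell$, the ringing frequency is

$$
\mathrm{Re}\,\omega\simeq\ell\,\max_r\frac{\sqrt{f-\epsilon E}}{r}.
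$$

This is strictly below the test-field value $\ell/r_s$, where $r_s$ is the shadow radius. The test-scalar spectrum used in [3] therefore does not give the gravitational ringdown, even in the eikonal limit.

## VII. Conclusion

With a static scalar, the Horndeski–PFDM BH is unstable at every exterior radius. Keeping the square-root coupling, but taking a timelike scalar gradient and a suitable $G_2$, we obtained the same geometry as an exact vacuum solution free of ghost and gradient instabilities. For attractive metrics with $g_{tt}g_{rr}=-1$ and bounded $\sigma$, a negative density gradient is necessary and sufficient for such a realization.

Requiring gravitational waves to reach infinity fixes much more. The BH must carry a PFDM-like halo whose mass slope obeys (28), and explicit solutions of this kind exist. Their radial and axial perturbations are stable at all wavelengths. Under the assumptions of Section V A, the measured speed of gravitational waves makes the halo far too weak to affect the shadow.

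Several questions remain open. For polar modes with $\ell\ge1$, we have proved only high-frequency stability, so slow instabilities are not excluded. In the radiating solutions $P_{WW}$ tends to zero at infinity, and the strong-coupling scale there needs a separate study. The function $G_2$ was reconstructed from the metric, and in the radiating case it supports only a narrow range of masses. Rotating solutions and a matching to cosmology are natural next steps.

## References

[1] G. W. Horndeski, Int. J. Theor. Phys. **10**, 363 (1974).

[2] E. Babichev, C. Charmousis and A. Lehébel, JCAP **04** (2017) 027, arXiv:1702.01938.

[3] M. M. Gohain and K. Bhuyan, arXiv:2506.15763.

[4] V. V. Kiselev, Class. Quantum Grav. **20**, 1187 (2003), and arXiv:gr-qc/0303031; M.-H. Li and K.-C. Yang, Phys. Rev. D **86**, 123015 (2012).

[5] D. Langlois, K. Noui and H. Roussille, *Black hole perturbations in modified gravity*, arXiv:2103.14750.

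[6] M. Minamitsuji, K. Takahashi and S. Tsujikawa, *Linear stability of black holes in shift-symmetric Horndeski theories with a time-independent scalar field*, arXiv:2201.09687.

[7] E. Babichev and C. Charmousis, JHEP **08** (2014) 106.

[8] T. Kobayashi and N. Tanahashi, Prog. Theor. Exp. Phys. **2014**, 073E02.

[9] C. de Rham and J. Zhang, Phys. Rev. D **100**, 124023 (2019); K. Takahashi and H. Motohashi, JCAP **08** (2021) 013.

[10] A. Bakopoulos, C. Charmousis, P. Kanti, N. Lecoeur and T. Nakas, Phys. Rev. D **109**, 024032 (2024).

[11] O. Baake, A. Cisterna, M. Hassaine and U. Hernandez-Vera, arXiv:2312.05207.

[12] N. Lecoeur, *Exact black hole solutions in scalar-tensor theories*, arXiv:2406.11095.

[13] C. Charmousis, S. Iteanu, D. Langlois and K. Noui, *Radial Perturbations of Black Holes in DHOST Theories*, arXiv:2606.25972.

[14] S. Iteanu, *Dipolar Perturbations of Black Holes in DHOST Theories*, arXiv:2611.38741.

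[15] K. Kiselev and V. Volkova, *Monopole stability of time-dependent, spherically symmetric backgrounds in Horndeski theory*, arXiv:2610.28592.

[16] L. Smulders, J. Noller and S. Sirera, *Testing Dark Energy with Black Hole Ringdown*, arXiv:2603.23634.

[17] L. Smulders and J. Noller, *Stable black hole solutions with cosmological hair*, arXiv:2603.22398.

[18] J. Gleyzes, D. Langlois, F. Piazza and F. Vernizzi, JCAP **08** (2013) 025.

[19] H. S. Reall, Phys. Rev. D **103**, 084027 (2021).

[20] B. P. Abbott *et al.*, Astrophys. J. Lett. **848**, L13 (2017).
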